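\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Hrnp}{H^{(r)}(n,p)}
\DeclareMathOperator{\End}{End}

\title[Berge cycles in random hypergraphs: a short proof]{A short proof of the Dirac-type theorem\\ for Berge cycles in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hypergraph has a Hamilton Berge cycle if its vertices can be ordered cyclically so that the pairs of consecutive vertices lie in distinct hyperedges. Clemens, Ehrenm\"uller and Person showed that for $r\ge3$, $\gamma>0$ and $p\ge \ln^{17r}n/n^{r-1}$, asymptotically almost surely such a cycle exists in all spanning subgraphs of the random hypergraph $H^{(r)}(n,p)$ whose vertex degrees are at least $(2^{1-r}+\gamma)p\binom n{r-1}$. We give a short proof of this theorem from Hall's theorem, Chernoff's inequality and P\'osa's lemma. The cycle is obtained from one extremal choice of a graph with $O(n)$ edges. The proof covers all $r\ge2$ and all $p\ge C\ln n/n^{r-1}$.
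\end{abstract}
\maketitle

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, a graph on $n\ge3$ vertices is Hamiltonian as soon as all its degrees are at least $n/2$. Sudakov and Vu~\cite{SV} proposed to study statements of this kind inside sparse random graphs, under the name of \emph{local resilience}. They showed that for $p>\ln^4n/n$, asymptotically almost surely (a.a.s.) all spanning subgraphs of $G(n,p)$ with minimum degree at least $(1/2+\gamma)pn$ are Hamiltonian. Lee and Sudakov~\cite{LS} extended this to $p\ge C\ln n/n$. Versions for the random graph process are due to Montgomery~\cite{Mont} and to Nenadov, Steger and Truji\'c~\cite{NST}.

This paper is concerned with the same question for the random $r$-uniform hypergraph $\Hrnp$, in which the $r$-subsets of $[n]$ become hyperedges independently with probability $p$. For a hypergraph $H$ we let $\delta_1(H)$ be the smallest number of hyperedges through a vertex. The cycles we look for are the following.

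\begin{definition}
A \emph{Hamilton Berge cycle} in an $n$-vertex hypergraph consists of an ordering $v_1,\dots,v_n$ of the vertices and of distinct hyperedges $e_1,\dots,e_n$ with $v_i,v_{i+1}\in e_i$ for all $i\in[n]$, where $v_{n+1}=v_1$.
\end{definition}

Bal, Berkowitz, Devlin and Schacht~\cite{BBDS} located the threshold for these cycles in $\Hrnp$ at $p=(1+o(1))(r-1)!\ln n/n^{r-1}$. The corresponding Dirac-type theorem was proved by Clemens, Ehrenm\"uller and Person~\cite{CEP} for $p\ge\ln^{17r}n/n^{r-1}$, by means of absorbers and a connecting lemma. As reported in~\cite{ZCL}, Chen and Zhang~\cite{CZ} lowered the probability to $C\ln n/n^{r-1}$. Recently Zhang, Chen and Liu~\cite{ZCL} obtained, in the same range, a more general theorem on degree sequences. Their argument builds on~\cite{CZ} and adapts the method of Lee and Sudakov to Berge paths. It needs two kinds of rotations, and it keeps track of the lengths of rotation sequences and of the blocks of a path that these sequences leave intact.

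\subsection*{Main result}
Our contribution is a short proof of the following statement.

\begin{theorem}\label{thm:main}
For every integer $r\ge2$ and every real $\gamma>0$ there is a $C>0$ such that for $p\ge C\ln n/n^{r-1}$ the hypergraph $\cH=\Hrnp$ a.a.s.\ has the following property. Every spanning subgraph $H\subseteq\cH$ with
\begin{equation}\label{eq:deg}
\delta_1(H)\ge\left(\frac1{2^{r-1}}+\gamma\right)p\binom n{r-1}
\end{equation}
has a Hamilton Berge cycle.
\end{theorem}

Since $\ln^{17r}n\ge C\ln n$ for large $n$, this contains the main theorem of~\cite{CEP}. The case $r=2$ is the theorem of Lee and Sudakov, which we do not use. The constant $2^{1-r}$ cannot be decreased, as one sees by deleting the hyperedges across a balanced cut~\cite{CEP}.

Several ingredients of the proof come from earlier work. Rotations are due to P\'osa~\cite{Posa}. The plan of rotating inside a sparse subgraph, and of finding a closing edge by a union bound over all sparse subgraphs, is that of Ben-Shimon, Krivelevich and Sudakov~\cite{BKS} and of Lee and Sudakov~\cite{LS}. Letting each vertex pick a few random edges is a standard source of sparse expanders, see e.g.~\cite{BBDS,Kriv}. The argument closest to ours is Montgomery's~\cite{Mont} for graphs. He uses the union bound to find an edge for one further rotation as well as a closing edge, and the count in Lemma~\ref{lem:rotate} below is essentially his. He then samples an auxiliary graph of such rotation edges and lengthens the path by adding two edges at a time.

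To our knowledge, two features are new. First, we choose once and for all a graph that maximises the number of pairs of ends of longest paths minus a penalty for each edge. The penalty keeps the graph sparse, and maximality forces it to have many pairs of ends. This replaces both the block analysis of~\cite{LS,ZCL} and the auxiliary graph of~\cite{Mont}. Second, we rotate only in ordinary graphs with $O(n)$ edges, each edge having a hyperedge of its own. Almost all hyperedges are then unused, so keeping the hyperedges distinct takes no further work.

\subsection*{Organization of the paper}
Section~\ref{sec:tools} recalls the standard tools. Section~\ref{sec:aux} contains three auxiliary lemmas, and in Section~\ref{sec:proof} we outline and then give the proof of Theorem~\ref{thm:main}.

\section{Tools: concentration and rotations}\label{sec:tools}

All graphs are simple and, apart from paths and cycles, have vertex set $V=[n]$. We write $N_G(S)$ for the set of vertices outside $S$ with a neighbour in $S$, and $G+f$ for the graph $G$ with the pair $f$ added (if it is not already an edge). The length of a path is its number of edges. Throughout, $n$ is sufficiently large and
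\[
d:=p\binom n{r-1}.
\]

The following form of Chernoff's inequality is immediate from~\cite[Theorem~2.3]{McD}.

\begin{theorem}[Chernoff's inequality]\label{thm:chernoff}
Let $Y$ be a sum of independent random variables with values in $[0,1]$. If $\mu\ge\EE[Y]$ and $0<t\le\mu$, then $\PP\big[Y\ge\EE[Y]+t\big]\le\exp\big(-t^2/(3\mu)\big)$.
\end{theorem}

For a path $v_0v_1\dots v_\ell$ and $0\le i<\ell$, the \emph{rotation at $v_i$} is the path
\[
v_0\dots v_i\,v_\ell\,v_{\ell-1}\dots v_{i+1}.
\]
It uses the pair $v_iv_\ell$ in place of $v_iv_{i+1}$, and its last vertex is $v_{i+1}$. For a graph $G$ with at least one edge, let $\ell(G)$ be the length of a longest path in $G$, and put
\[
T_x(G):=\{y\in V\colon G\text{ has a path of length $\ell(G)$ with ends $x$ and $y$}\}.
\]
We include the usual proof of P\'osa's lemma~\cite{Posa} for completeness.

\begin{lemma}[P\'osa's lemma]\label{lem:posa}
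Suppose that $|N_G(S)|\ge2|S|$ whenever $|S|\le m$. Then every non-empty set $T_x(G)$ has more than $m$ elements.
\end{lemma}

\begin{proof}
Let $P$ be a longest path of $G$ with first vertex $x$. Let $S\subseteq T_x(G)$ consist of the last vertices of $P$ and of all paths obtained from $P$ by repeated rotations within $G$. We claim that every $u\in N_G(S)$ is next to a vertex of $S$ on $P$. As $S$ contains an end of $P$, this gives $|N_G(S)|<2|S|$ and hence $|S|>m$.

Suppose that $u$ is a counterexample, and let $Q$ be one of the above paths whose last vertex is adjacent to $u$. Then $u$ lies on $Q$, since $Q$ is a longest path. Any edge removed by a rotation has a vertex in $S$, so $u$ has the same neighbours on $Q$ as on $P$. But rotating $Q$ at $u$ shows that one of these neighbours is in $S$, a contradiction.
\end{proof}

\section{Definitions and auxiliary lemmas}\label{sec:aux}

\subsection{A sparse expander}
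We pass from hypergraphs to graphs through Berge copies of graphs in the sense of Gerbner and Palmer~\cite{GP}.

\begin{definition}[Realising a graph]
A hypergraph $H$ \emph{realises} a graph $G$ if there is an injection $\varphi\colon E(G)\to E(H)$ with $f\subseteq\varphi(f)$ for every $f\in E(G)$.
\end{definition}

If $H$ realises $G$, then it realises all subgraphs of $G$. In particular, if $H$ realises a Hamiltonian graph, then $H$ has a Hamilton Berge cycle. The first lemma supplies the graph from which we start.

\begin{lemma}\label{lem:expander}
For every integer $r\ge2$ there is an $\alpha>0$ such that, if $d\to\infty$, then $\cH=\Hrnp$ a.a.s.\ has the following property. Every spanning subgraph $H\subseteq\cH$ with $\delta_1(H)\ge2^{1-r}d$ realises a graph $G_0$ with at most $4n$ edges such that $|N_{G_0}(S)|\ge2|S|$ whenever $|S|\le2\alpha n$.
\end{lemma}

\begin{proof}
Put $A:=27(9r^22^r)^4$, $\alpha:=1/(4A)$ and $k:=\lfloor2^{1-r}d/r\rfloor$, so that $k\ge2^{-r}d/r\ge4$.

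Consider any $\cH$ and any $H$ as in the statement. Every set $S\subseteq V$ intersects at least $\delta_1(H)|S|/r\ge k|S|$ hyperedges of $H$. Hall's theorem, applied to $k$ copies of each vertex, therefore gives pairwise disjoint sets $E_v\subseteq E(H)$, $v\in V$, where $E_v$ consists of $k$ hyperedges containing $v$. Let each vertex $v$ independently pick a uniformly random $4$-subset of $E_v$, and join $v$ to one arbitrary other vertex of each hyperedge it picked. The resulting graph $G_0$ has at most $4n$ edges and is realised by $H$.

If $G_0$ does not expand as required, then for some $1\le s\le2\alpha n$ there are sets $S\subseteq U$ with $|S|=s$, $|U|=3s$ and $N_{G_0}(S)\subseteq U$. Let $m(S,U)$ count the hyperedges of $\cH$ that contain a vertex of $S$ and a second vertex of $U$. All $4s$ hyperedges picked by the vertices of $S$ are of this kind. Since the sets $E_v$ are disjoint, any given $4s$ hyperedges are the ones picked by $S$ with probability at most $\binom k4^{-s}\le(4/k)^{4s}$. Thus $G_0$ fails with probability at most
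\[
Z:=\sum_{1\le s\le2\alpha n}\ \sum_{\substack{S\subseteq U\subseteq V\\ |S|=s,\ |U|=3s}}\binom{m(S,U)}{4s}\left(\frac4k\right)^{4s}.
\]
The number $Z$ depends on $\cH$ but not on $H$, so it suffices to show that a.a.s.\ $Z<1$.

There are at most $\binom ns\binom n{2s}\le(3n/s)^{3s}$ pairs $(S,U)$ for each $s$. The variable $m(S,U)$ is binomial with $M\le3s^2\binom n{r-2}$ trials, and $pM\le3s^2rd/n$. Hence
\[
\EE\left[\binom{m(S,U)}{4s}\right]\left(\frac4k\right)^{4s}=\binom M{4s}\left(\frac{4p}k\right)^{4s}\le\left(\frac{3pM}{sk}\right)^{4s}\le\left(\frac{9r^22^rs}n\right)^{4s}.
\]
As $As/n\le1/2$ for $s\le2\alpha n$, we obtain
\[
\EE[Z]\le\sum_{1\le s\le2\alpha n}\left(\frac{As}n\right)^s\le\frac An\sum_{s\ge1}s2^{1-s}=\frac{4A}n,
\]
and Markov's inequality completes the proof.
\end{proof}

From now on $\alpha=\alpha(r)$ is the constant of Lemma~\ref{lem:expander}.

\subsection{Heavy graphs}
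The precise constant in~\eqref{eq:deg} matters only for the next lemma.

\begin{definition}[Heavy graph]
A graph $F$ is \emph{heavy} if at least $\alpha n$ of its vertices have degree at least $n/2-1$. A hyperedge \emph{hits} $F$ if it contains an edge of $F$.
\end{definition}

\begin{lemma}\label{lem:heavy}
Let $r\ge2$, $\gamma\in(0,1]$ and $\beta:=\alpha\gamma/(4r)$, and let $F$ be a fixed heavy graph. With probability at least $1-\exp(-\beta\gamma dn/3)$, every spanning subgraph $H$ of $\cH=\Hrnp$ satisfying~\eqref{eq:deg} has at least $2\beta dn$ hyperedges that hit $F$.
\end{lemma}

\begin{proof}
Let $X$ be the set of vertices of degree at least $n/2-1$ in $F$, and put $\mu:=d|X|/r\ge\alpha dn/r$. Give each $r$-set $e$ the weight $|e\cap X|/r\le1$, and let $Y$ be the total weight of the hyperedges of $\cH$ that do not hit $F$.

A vertex $x\in X$ is non-adjacent in $F$ to at most $n/2$ other vertices. So at most $\binom{\lfloor n/2\rfloor}{r-1}\le2^{1-r}\binom n{r-1}$ of the $r$-sets containing $x$ fail to hit $F$, which gives $\EE[Y]\le2^{1-r}\mu$. By Theorem~\ref{thm:chernoff} we have $Y\le(2^{1-r}+\gamma/2)\mu$, except with probability at most $\exp(-\gamma^2\mu/12)\le\exp(-\beta\gamma dn/3)$.

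If $H$ satisfies~\eqref{eq:deg}, then its hyperedges have total weight at least $(2^{1-r}+\gamma)\mu$. Given the bound on $Y$, those that hit $F$ have total weight, and hence number, at least $\gamma\mu/2\ge2\beta dn$.
\end{proof}

\subsection{Creating new ends}
We will apply Lemma~\ref{lem:heavy} to cuts and to the following graphs.

\begin{definition}[The graphs $\End(G)$ and $B_x(G)$]
Let $G$ be a graph with at least one edge. The edges of $\End(G)$ are the pairs $xy$ with $y\in T_x(G)$. For $x\in V$, the edges of $B_x(G)$ are the pairs $f$ with $\ell(G+f)>\ell(G)$ or $T_x(G+f)\supsetneq T_x(G)$.
\end{definition}

\begin{lemma}\label{lem:rotate}
If $\alpha n\le|T_x(G)|\le n/2$, then $B_x(G)$ is heavy.
\end{lemma}

\begin{proof}
Let $y\in T_x(G)$, and let $P=v_0\dots v_\ell$ be a longest path of $G$ with $v_0=x$ and $v_\ell=y$. If $u\notin V(P)$, then $yu$ extends $P$ and so is an edge of $B_x(G)$. If $0\le i<\ell$ and $v_{i+1}\notin T_x(G)$, then the rotation at $v_i$ shows that $yv_i$ is an edge of $B_x(G)$. Therefore every $y\in T_x(G)$ has degree at least $n-1-|T_x(G)|\ge n/2-1$ in $B_x(G)$.
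\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Proof outline}
There are only $\exp(O(n\ln n))$ graphs $G$ with $O(n)$ edges, so Lemma~\ref{lem:heavy} holds simultaneously for all heavy graphs of the form $\End(G)$ or $B_x(G)$. We choose a graph $G\supseteq G_0$ realised by $H$ which has as long a path as possible and, subject to this, maximises $\sum_x|T_x(G)|$ minus a penalty of order $n$ per edge. Then $G$ has $O(n)$ edges. If many of the non-empty sets $T_x(G)$ had size at most $n/2$, then one more edge would enlarge enough of them to outweigh its penalty. Hence $\End(G)$ is heavy, and an unused hyperedge closes a longest path to a cycle. This cycle is spanning, as otherwise we could lengthen the path.

\subsection{Rigorous details}

\begin{proof}[Proof of Theorem~\ref{thm:main}]\mbox{}\\
\noindent\textbf{Setup.}
We may assume that $\gamma\le1$. With $\alpha$ and $\beta$ as in Lemmas~\ref{lem:expander} and~\ref{lem:heavy}, put
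\[
\eta:=\frac{\alpha\beta}{r^2},\qquad K:=5+\frac1\eta,\qquad C:=\frac{12Kr^{r-1}}{\beta\gamma}.
\]
Since $d\ge p(n/r)^{r-1}$, we have $\beta\gamma d/3\ge4K\ln n$.

Consider all complete bipartite graphs on $V$, and all graphs $\End(G)$ and $B_x(G)$ where $x\in V$ and $G$ is any graph on $V$ with $1\le|E(G)|\le Kn$. Let $\cF$ consist of the heavy graphs among these. The family $\cF$ does not depend on $\cH$, and $|\cF|\le2^n+(n+1)n^{2Kn}\le n^{3Kn}$. For each of its members, the conclusion of Lemma~\ref{lem:heavy} fails with probability at most $n^{-4Kn}$. Moreover, the expected number of hyperedges of $\cH$ is $p\binom nr\le dn/2$. By Lemma~\ref{lem:expander}, a union bound over $\cF$ and Theorem~\ref{thm:chernoff}, a.a.s.\ every spanning subgraph $H\subseteq\cH$ satisfying~\eqref{eq:deg} has the following properties:
\begin{enumerate}[(i)]
\item\label{p:exp} $H$ realises a graph $G_0$ with at most $4n$ edges in which $|N_{G_0}(S)|\ge2|S|$ whenever $|S|\le2\alpha n$;
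\item\label{p:hit} every $F\in\cF$ is hit by at least $2\beta dn$ hyperedges of $H$;
\item\label{p:size} $H$ has at most $dn$ hyperedges.
\end{enumerate}
Fix such $H$ and $G_0$. The rest of the argument is deterministic.

\medskip
\noindent\textbf{Choosing an extremal graph $G$.}
Call a graph a \emph{candidate} if it contains $G_0$ and is realised by $H$. Let $\ell$ be the greatest length of a path in any candidate. We have $\ell\ge2$, as $G_0$ has minimum degree at least $2$. Among the candidates $G$ with $\ell(G)=\ell$, choose one that maximises
\[
\Phi(G):=\sum_{x\in V}|T_x(G)|-\eta n\,|E(G)|.
\]
If $P$ is a longest path of $G$, then $G_0\cup P$ is a candidate with a path of length $\ell$ and with at most $5n$ edges. Therefore
\[
n^2-\eta n\,|E(G)|\ge\Phi(G)\ge\Phi(G_0\cup P)\ge-5\eta n^2,
\]
that is, $|E(G)|\le Kn$.

Fix an injection $\varphi$ by which $H$ realises $G$, and call the hyperedges of $H$ outside its image \emph{free}. If a pair $f$ lies in a free hyperedge, then $G+f$ is a candidate. Since $K\le\beta d$, property~\ref{p:hit} shows that
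\begin{equation}\label{eq:free}
\text{every $F\in\cF$ is hit by at least $\beta dn$ free hyperedges.}
\end{equation}

\medskip
\noindent\textbf{The graph $\End(G)$ is heavy.}
Let $X$ be the set of all $x$ with $T_x(G)\neq\emptyset$. By~\ref{p:exp} and Lemma~\ref{lem:posa} we have $|T_x(G)|>2\alpha n$ for all $x\in X$. As $T_x(G)\subseteq X$, also $|X|>2\alpha n$.

Suppose that $\End(G)$ is not heavy. The degree of $x$ in $\End(G)$ is $|T_x(G)|$, so at least $\alpha n$ vertices $x\in X$ satisfy $|T_x(G)|\le n/2$. For each of them $B_x(G)\in\cF$, by Lemma~\ref{lem:rotate}. By~\eqref{eq:free}, \ref{p:size} and averaging, some free hyperedge hits $B_x(G)$ for at least $\alpha\beta n$ vertices $x$. This hyperedge contains fewer than $r^2$ pairs, so one of them, say $f$, is an edge of $B_x(G)$ for more than $\eta n$ vertices $x$.

Now $G+f$ is a candidate, and hence $\ell(G+f)=\ell$. It follows that $T_x(G+f)\supseteq T_x(G)$ for all $x\in V$, with strict inclusion for more than $\eta n$ vertices $x$. Thus $\Phi(G+f)>\Phi(G)$, contrary to the choice of $G$.

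\medskip
\noindent\textbf{Obtaining a Hamilton Berge cycle in $H$.}
We have shown that $\End(G)\in\cF$. By~\eqref{eq:free}, some free hyperedge $e$ contains the pair $f$ of ends of a longest path of $G$. So the candidate $G+f$ has a cycle on a set $W$ of $\ell+1$ vertices. If $W=V$, then $H$ realises a Hamiltonian graph and we are done.

Suppose that $W\ne V$, and let $F$ be the complete bipartite graph between $W$ and $V\setminus W$. For every edge $f'$ of $F$, the graph $G+f+f'$ has a path of length $\ell+1$ and is therefore not a candidate. In particular, $G_0$ has no edge between $W$ and $V\setminus W$, so by~\ref{p:exp} both sets have more than $2\alpha n$ elements. The vertices in the smaller of them have degree at least $n/2$ in $F$, and thus $F\in\cF$. By~\eqref{eq:free}, some free hyperedge other than $e$ contains an edge $f'$ of $F$. But then $G+f+f'$ is a candidate, a contradiction.
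\end{proof}

\begin{thebibliography}{99}

\bibitem{BBDS}
D.~Bal, R.~Berkowitz, P.~Devlin, and M.~Schacht.
\newblock Hamiltonian Berge cycles in random hypergraphs.
\newblock {\em Combin. Probab. Comput.}, 30(2):228--238, 2021.

\bibitem{BKS}
S.~Ben-Shimon, M.~Krivelevich, and B.~Sudakov.
\newblock On the resilience of Hamiltonicity and optimal packing of Hamilton cycles in random graphs.
\newblock {\em SIAM J. Discrete Math.}, 25(3):1176--1193, 2011.

\bibitem{CZ}
Chen and Zhang.
\newblock Asymptotically optimal local resilience of Berge Hamilton cycles in random $k$-uniform hypergraphs.
\newblock Submitted manuscript, as cited in~\cite{ZCL}.

\bibitem{CEP}
D.~Clemens, J.~Ehrenm\"uller, and Y.~Person.
\newblock A Dirac-type theorem for Berge cycles in random hypergraphs.
\newblock {\em Electron. J. Combin.}, 27(3):P3.39, 2020. arXiv:1903.09057.

\bibitem{Dirac}
G.~A. Dirac.
\newblock Some theorems on abstract graphs.
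\newblock {\em Proc. London Math. Soc. (3)}, 2:69--81, 1952.

\bibitem{GP}
D.~Gerbner and C.~Palmer.
\newblock Extremal results for Berge hypergraphs.
\newblock {\em SIAM J. Discrete Math.}, 31(4):2314--2327, 2017.

\bibitem{Kriv}
M.~Krivelevich.
\newblock Long paths and Hamiltonicity in random graphs.
\newblock arXiv:1507.00205, 2015.

\bibitem{LS}
C.~Lee and B.~Sudakov.
\newblock Dirac's theorem for random graphs.
\newblock {\em Random Struct. Algorithms}, 41(3):293--305, 2012.

\bibitem{McD}
C.~McDiarmid.
\newblock Concentration.
\newblock In {\em Probabilistic Methods for Algorithmic Discrete Mathematics}, pages 195--248. Springer, 1998.

\bibitem{Mont}
R.~Montgomery.
\newblock Hamiltonicity in random graphs is born resilient.
\newblock {\em J. Combin. Theory Ser. B}, 139:316--341, 2019.

\bibitem{NST}
R.~Nenadov, A.~Steger, and M.~Truji\'c.
\newblock Resilience of perfect matchings and Hamiltonicity in random graph processes.
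\newblock {\em Random Struct. Algorithms}, 54(4):797--819, 2019.

\bibitem{Posa}
L.~P\'osa.
\newblock Hamiltonian circuits in random graphs.
\newblock {\em Discrete Math.}, 14(4):359--364, 1976.

\bibitem{SV}
B.~Sudakov and V.~H. Vu.
\newblock Local resilience of graphs.
\newblock {\em Random Struct. Algorithms}, 33(4):409--433, 2008.

\bibitem{ZCL}
L.~Zhang, A.~Chen, and Q.~Liu.
\newblock P\'osa-type resilience for Hamilton Berge cycles in random hypergraphs.
\newblock Preprint arXiv:2611.08525, 2026.

\end{thebibliography}
\end{document}
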